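\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\foq}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{How to split a parasolid algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Brenner's theorem that every ideal of a
regular ring equals its parasolid closure. The elements of a parasolid
algebra over a regular local ring are expanded into Taylor series, one
degree at a time. The argument is the same in all characteristics and
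needs no injective module, no duality theorem and no coefficient field.
\end{abstract}

\maketitle

%===========================================================
\section*{Introduction}

Many applications of the tight closure of Hochster and Huneke \cite{hohu}
depend on the fact that it is trivial in regular rings. Hochster's solid
closure \cite{hochstersolid} can be defined in any characteristic, but an
example of Roberts \cite{roberts} shows that it loses this property over
$\QQ$. Brenner \cite{brenner} repaired the defect by introducing the
parasolid closure $I^\star$ of an ideal $I$. His main theorem
\cite[Theorem 4.1]{brenner} states that $I^\star=I$ in a regular ring.
It is deduced from a splitting theorem \cite[Theorem 2.9]{brenner}: an
algebra $A$ over a complete regular local ring $R$ is parasolid exactly
when $R$ is a direct summand of $A$.

Brenner's proof uses that $E=H^d_\fom(R)$ is an injective hull of the
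residue field, together with Matlis duality, in order to compute the order
ideal of $A$. For rings containing a field he gives a second proof of
$I^\star=I$, by a calculation with a linear form on a power series ring.
The splitting criterion has a longer history. For module-finite algebras
it is due to Hochster \cite[Theorem 1]{hochstercontracted}, and for
arbitrary algebras it is closely related to the purity criterion of
Hochster and Roberts \cite[Proposition 6.11]{horo}. The shortest form of
the argument known to us runs as follows (see the proof of
\cite[Theorem 2.1]{hjps} for the graded case). The class
$1/x_1\cdots x_d$ of a regular system of parameters generates the socle
of $E$. If it survives in $A$, then $E\ra E\otimes_RA$ is injective, and
the Matlis dual of this map yields a splitting. The statement about ideals
can also be obtained from the double annihilator property of the
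Gorenstein rings $R/(x_1^n,\ldots,x_d^n)$. Each of these routes passes
through a duality.

In this note we construct the splitting directly. The model is Cauchy's
formula, by which the coefficient of $x^\alpha$ in a power series $a$ is
the residue of $a/x_1^{\alpha_1+1}\cdots x_d^{\alpha_d+1}$. For $a\in A$
these fractions make sense in $H^d_\fom(A)$. Modulo a submodule which is
maximal among those avoiding $1/x_1\cdots x_d$, the lowest nonzero
fractions are multiples of $1/x_1\cdots x_d$ by elements of $R$. We take
these elements as the leading coefficients of $a$, subtract the
corresponding form, and repeat. The resulting series is the image of $a$
under the splitting.

This proves both of Brenner's theorems in full, mixed characteristic
included, and uses no result of \cite{brenner}. The construction needs only
Zorn's lemma and cancellation in fractions. To apply it we need Krull's
intersection theorem and the first properties of regular local rings.
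What we offer is the proof; the statements are known. Two of its
ingredients are classical as well. Factoring out a maximal submodule which
avoids a given element is the device behind Birkhoff's subdirect
decomposition \cite{birkhoff}, and the pairing of monomials with inverse
monomials is that of Macaulay's inverse systems, see \cite{northcott}.

The note is arranged as follows. Section \ref{parasolid} fixes the notions
concerning parasolid algebras. Section \ref{taylor} contains the
expansion, Lemma \ref{expansion}, and the splitting theorem. In section
\ref{regularsec} we recall the definition of the closure and prove that
it is trivial in regular rings.

%===========================================================
\section{Parasolid algebras}
\label{parasolid}

Let $(R,\fom)$ be a Noetherian local ring of dimension $d$ with a system
of parameters $x_1,\ldots,x_d$, and let $A$ be an $R$-algebra, with no
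finiteness condition. We write $r$ also for the image in $A$ of $r\in R$,
and $IA\cap R$ for the preimage of $IA$ in $R$. The \v{C}ech complex gives
$$H^d_\fom(A)=A_{x_1\cdots x_d}\Big/\sum_{i=1}^d
\operatorname{im}A_{x_1\cdots\widehat{x_i}\cdots x_d}\,.$$
Thus cohomology classes are represented by fractions with monomial
denominators, and a fraction represents zero if some $x_i$ is absent from
its denominator. The class $1/x_1\cdots x_d\in H^d_\fom(R)$ is the
\emph{paraclass} of the parameters. Clearing denominators, we see that its
image in $H^d_\fom(A)$ is zero if and only if
\begin{equation}
\label{vanish}
(x_1\cdots x_d)^k\in(x_1^{k+1},\ldots,x_d^{k+1})A
\quad\text{for some }k\in\NN .
\end{equation}

\begin{definition}[{\cite[Definitions 1.1 and 1.2]{brenner}}]
The algebra $A$ is \emph{parasolid} if each nonzero paraclass of $R$ has
nonzero image in $H^d_\fom(A)$. It is \emph{universally parasolid} if
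$A\otimes_RR'$ is parasolid over $R'$ for each homomorphism from $R$ to a
Noetherian local ring $R'$.
\end{definition}

\begin{remark}
\label{facts}
We will use the following textbook facts. Let $(R,\fom)$ be a Noetherian
local ring.

\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item
For every ideal $I$ one has $\bigcap_n(I+\fom^n)=I$
\cite[Theorem 8.10]{matsumura}. Since $\hat R/\fom^n\hat R=R/\fom^n$, it
follows that $I\hat R\cap R=I$.

\item
Suppose that $R$ is regular of dimension $d$, with $\fom=(x_1,\ldots,x_d)$.
Then $R$ is a domain, each $R/(x_i)$ is regular of dimension $d-1$, and
any positive powers of $x_1,\ldots,x_d$ form a regular sequence
\cite[Theorems 14.2, 14.3 and 16.1]{matsumura}. The completion $\hat R$ is
regular \cite[Proposition 2.2.2]{brunsherzog}.
\end{enumerate}
\end{remark}

The definition concerns only nonzero paraclasses, so we include the usual
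check that the one we need is nonzero.

\begin{lemma}
\label{nonzero}
Let $R$ be a regular local ring of dimension $d$ with
$\fom=(x_1,\ldots,x_d)$. Then $1/x_1\cdots x_d\neq0$ in $H^d_\fom(R)$.
\end{lemma}

\proof
We use induction on $d$, the case $d=0$ being clear. Suppose that
$(x_1\cdots x_d)^k=\sum_i r_ix_i^{k+1}$ in $R$. As $x_d$ is a
nonzerodivisor modulo $J=(x_1^{k+1},\ldots,x_{d-1}^{k+1})$, we may cancel
$x_d^k$ and get $(x_1\cdots x_{d-1})^k-r_dx_d\in J$. This is a relation
\eqref{vanish} in the regular ring $R/(x_d)$, contrary to the induction
hypothesis.
\qed

%===========================================================
\section{Taylor expansions}
\label{taylor}

In this section $R$ is a regular local ring of dimension $d$ with maximal
ideal $\fom=(x_1,\ldots,x_d)$. For $\alpha\in\NN^d$ we set
$x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ and
$|\alpha|=\alpha_1+\ldots+\alpha_d$, and $e_i$ is the $i$-th unit vector.

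\begin{lemma}
\label{expansion}
Let $A$ be an $R$-algebra such that $\eta=1/x_1\cdots x_d$ is nonzero in
$H^d_\fom(A)$. Then there are $R$-submodules
$A=F_0\supseteq F_1\supseteq\ldots$ such that $R\ra A$ induces
isomorphisms $R/\fom^n\cong A/F_n$ for all $n$.
\end{lemma}

\proof
By Zorn's lemma there is an $R$-submodule $N\subset H^d_\fom(A)$ which is
maximal among those not containing $\eta$. We compute in
$Q=H^d_\fom(A)/N$. Here $\eta\neq0$ and $\fom\eta=0$. By maximality, every
nonzero $z\in Q$ has a multiple $rz=\eta$, and if $\fom z=0$, then $r$ has
to be a unit. Therefore
\begin{equation}
\label{socle}
\{z\in Q:\ \fom z=0\}=R\eta\,.
\end{equation}

For $a\in A$ and $\alpha\in\NN^d$ put
$$\langle a,\alpha\rangle
=\frac{a}{x_1^{\alpha_1+1}\cdots x_d^{\alpha_d+1}}\in Q\,,
\qquad
F_n=\{a\in A:\ \langle a,\alpha\rangle=0\text{ for all }|\alpha|<n\}\,.$$
The symbol $\langle a,\alpha\rangle$ is $R$-linear in $a$, so the $F_n$
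are submodules. Cancellation gives
\begin{equation}
\label{shift}
x_i\langle a,\alpha\rangle=
\begin{cases}
\langle a,\alpha-e_i\rangle&\text{if }\alpha_i>0,\\
0&\text{if }\alpha_i=0.
\end{cases}
\end{equation}
If $\beta\neq\alpha$ and $|\beta|\geq|\alpha|$, then $\beta_i>\alpha_i$
for some $i$, and so $\langle x^\beta,\alpha\rangle=0$. Hence an element
$f=\sum_{|\beta|=n}c_\beta x^\beta$ of $\fom^n$, with $c_\beta\in R$,
satisfies
\begin{equation}
\label{cauchy}
f\in F_n\quad\text{and}\quad
\langle f,\alpha\rangle=c_\alpha\eta\ \text{ for }|\alpha|=n\,.
\end{equation}

We thus have maps $\fom^n/\fom^{n+1}\ra F_n/F_{n+1}$, and by induction on
$n$ it suffices to show that they are bijective.

\emph{Injectivity.} If $f$ as above lies in $F_{n+1}$, then
$c_\alpha\eta=0$ for all $|\alpha|=n$ by \eqref{cauchy}. So no $c_\alpha$
is a unit, and $f\in\fom^{n+1}$.

\emph{Surjectivity.} Let $a\in F_n$. For $|\alpha|=n$ the element
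$\langle a,\alpha\rangle$ is killed by $\fom$, by \eqref{shift}. By
\eqref{socle} it equals $c_\alpha\eta$ for some $c_\alpha\in R$. Now
\eqref{cauchy} shows that $a-\sum_{|\alpha|=n}c_\alpha x^\alpha\in F_{n+1}$.
\qed

\begin{theorem}
\label{splitting}
For an algebra $A$ over the regular local ring $R$ the following
conditions are equivalent.

\renewcommand{\labelenumi}{(\roman{enumi})}
\begin{enumerate}
\item
$A$ is parasolid.

\item
$1/x_1\cdots x_d\neq0$ in $H^d_\fom(A)$.

\item
There is an $R$-linear map $\varphi:A\ra\hat R$ with $\varphi(1)=1$.

\item
$IA\cap R=I$ for every ideal $I\subseteq R$.
\end{enumerate}
In particular, if $R$ is complete, then these conditions hold exactly when
$R$ is a direct summand of $A$.
\end{theorem}

\proof
(i) $\Rightarrow$ (ii) follows from Lemma \ref{nonzero}.

(ii) $\Rightarrow$ (iii). With the submodules of Lemma \ref{expansion},
take for $\varphi$ the map
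$$A\lra\varprojlim A/F_n\cong\varprojlim R/\fom^n=\hat R\,.$$

(iii) $\Rightarrow$ (iv). If $h\in IA\cap R$, then
$h=\varphi(h)\in I\hat R\cap R=I$.

(iv) $\Rightarrow$ (i). If the relation \eqref{vanish} holds in $A$ for
some system of parameters, then by (iv) it holds in $R$. So a paraclass
which dies in $A$ is already zero.
\qed

\begin{remark}
The proof of Lemma \ref{expansion} also gives an explicit exponent in
\eqref{vanish}. Fix $n\geq1$ and suppose that
$(x_1\cdots x_d)^{n-1}\notin(x_1^n,\ldots,x_d^n)A$. Replace $H^d_\fom(A)$
by $A/(x_1^n,\ldots,x_d^n)A$ and $\eta$ by the class of
$(x_1\cdots x_d)^{n-1}$. For $|\alpha|<n$ let $\langle a,\alpha\rangle$ be
the class of $a\prod_ix_i^{n-1-\alpha_i}$ in $Q$. Then \eqref{socle}
holds, and so do \eqref{shift} and \eqref{cauchy} in degrees less than $n$.
This is all that is needed for $R/\fom^n\cong A/F_n$. The resulting map
$A\ra R/\fom^n$ shows that $IA\cap R\subseteq I+\fom^n$. In other words,
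for $h\in R$,
$$h\in IA\ \text{ and }\ h\notin I+\fom^n\quad\Longrightarrow\quad
(x_1\cdots x_d)^{n-1}\in(x_1^n,\ldots,x_d^n)A\,.$$
The second proof in \cite[Section 4]{brenner} produces a relation of this
kind when $R$ contains a field.
\end{remark}

\begin{example}
Condition (ii) cannot be weakened to $H^d_\fom(A)\neq0$. Let $R$ be the
localization of $\QQ[X,Y,Z]$ at the origin and let
$$A=R[T_1,T_2,T_3]/(X^3T_1+Y^3T_2+Z^3T_3+X^2Y^2Z^2)\,.$$
Roberts \cite{roberts} proved that $H^3_\fom(A)\neq0$. However, the
defining equation is a relation \eqref{vanish} with $k=2$, so $\eta=0$ and
the expansion cannot start.
\end{example}

%===========================================================
\section{Regular rings}
\label{regularsec}

For elements $f_1,\ldots,f_n;h$ of a ring $S$, the \emph{forcing algebra} is
$$S[T_1,\ldots,T_n]/(f_1T_1+\ldots+f_nT_n+h)\,.$$
In this algebra $h$ lies in the ideal generated by the $f_i$.

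\begin{definition}[{\cite[Definitions 3.3 and 3.5]{brenner}}]
\label{closure}
Let $I=(f_1,\ldots,f_n)$ be an ideal of a complete Noetherian local domain.
An element $h$ is in the \emph{parasolid closure} $I^\star$ if there are
elements $f_{n+1},\ldots,f_m=h$ such that, for $n<i\leq m$, the forcing
algebra of $f_1,\ldots,f_{i-1};f_i$ is universally parasolid.

For an ideal $I$ of an arbitrary Noetherian ring $R$, one puts
$h\in I^\star$ if $h\in(IS)^\star$ for all rings
$S=\widehat{R_\fom}/\foq$, where $\fom$ is a maximal ideal of $R$ and
$\foq$ is a minimal prime of $\widehat{R_\fom}$.
\end{definition}

\begin{theorem}
\label{regular}
In a regular Noetherian ring $R$, every ideal $I$ satisfies $I^\star=I$.
\end{theorem}

\proof
Write $I=(f_1,\ldots,f_n)$. For $h\in I$ the forcing algebra of
$f_1,\ldots,f_n;h$ retracts onto the base ring, and it still does so after
any base change. Hence $I\subseteq I^\star$.

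Conversely, let $h\in I^\star$ and let $\fom$ be a maximal ideal of $R$.
The ring $S=\widehat{R_\fom}$ is regular, hence a domain, so there is a
chain $f_{n+1},\ldots,f_m=h$ in $S$ as in Definition \ref{closure}. The
forcing algebra $A$ of $f_1,\ldots,f_{i-1};f_i$ is parasolid over $S$, and
Theorem \ref{splitting} yields
$$f_i\in(f_1,\ldots,f_{i-1})A\cap S=(f_1,\ldots,f_{i-1})S\,.$$
By induction on $i$ we obtain $h\in IS$. Thus $h\in IR_\fom$ by Remark
\ref{facts}(i). Since $\fom$ was arbitrary, $h\in I$.
\qed

%===========================================================
\end{document}
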